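\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sp}[1]{\boldsymbol{\Sigma}^{+}_{#1}}
\newcommand{\Pp}[1]{\boldsymbol{\Pi}^{+}_{#1}}
\newcommand{\Sf}[1]{\mathsf{S}_{#1}}
\newcommand{\Pf}[1]{\mathsf{P}_{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\traces}{\mathit{traces}}
\newcommand{\ag}{\mathit{ag}}
\newcommand{\hgt}{\mathit{ht}}
\newcommand{\Inf}{\mathit{Inf}}

\begin{document}

\title{Depth and Undecidability of Temporal Causality}
\author{Claude}
\date{Autonomous unpublished manuscript}
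\maketitle

\begin{abstract}
Causes of $\omega$-regular effects are $\omega$-regular, so they have a Manna--Pnueli normal form. This normal form may refer to events that never occurred. We ask how many quantifier alternations a cause needs if only actual events may be used. Equivalently, we locate the monotone $\omega$-regular languages in the positive Borel hierarchy. We prove that each finite level of this hierarchy is captured by negation-free finite-state formulas of the same depth, which extends Landweber's characterization to all levels. We then show that the hierarchy is infinite: causes of $\Diamond\Box\neg o$ in systems with $n$ states have worst-case depth $2n\pm O(1)$. Hence McNaughton's theorem has no negation-free counterpart. Finally, membership in every level from the third on is undecidable, even for LTL-definable causes. The results yield a dichotomy for $\omega$-regular effects on the outputs. The causes of a recurrence effect have depth at most two, and every other effect has causes of linear and uncomputable depth.
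\end{abstract}

\begin{IEEEkeywords}
Automata, Borel hierarchy, counterfactual reasoning, monotone languages, undecidability
\end{IEEEkeywords}

\section{Introduction}

A temporal cause explains an observed behavior of a reactive system by a property of its inputs. Suppose that we observe the computation $\{a,b,\mathit{fail}\}^\omega$, and that the cause of the failure is reported as
$$\Diamond\Box b\ \lor\ (\Box\Diamond\neg b\land\Box\Diamond a)\enspace.$$
This formula makes a case distinction on $\neg b$, an event that never took place. The equivalent formula $\Diamond\Box b\lor\Box\Diamond a$ mentions only events that did take place. It is the kind of answer that actual causality asks for, since Halpern and Pearl~\cite{HP} build their causes from actual events.

Temporal causality~\cite{Coenen} lifts actual causality to properties of infinite computations. Finkbeiner et al.~\cite{FFMS} proved that $\omega$-regular effects have $\omega$-regular causes. Carelli, Finkbeiner, and Siber~\cite{CFS} then asked what the shape of an effect says about the shape of its cause, and answered the question within the hierarchy of Manna and Pnueli~\cite{MP}. Safety, guarantee, and recurrence effects have causes of the same class. Obligation and persistence effects need not. In all cases the cause is a reactivity property, that is, a Boolean combination of recurrence and persistence properties.

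The last statement rests on McNaughton's determinization theorem~\cite{McN}, and a deterministic automaton makes case distinctions like the one above. In this paper, we determine the shape of causes when such distinctions are forbidden. The answer is unchanged for the three closed classes. For all remaining effects there is no normal form of any bounded depth. Table~\ref{tab:results} gives an overview.

\subsection{The Hierarchy of Causes}

We work with the subset similarity relation, as do the complexity results of~\cite{CFS}. A cause is then \emph{monotone}: it remains true when a computation is changed to agree with the observed one on more events. Starting from finite positive combinations of actual events and alternating countable unions and intersections, we obtain the classes $\Sp{k}$ and $\Pp{k}$ of the \emph{positive Borel hierarchy}. The \emph{depth} of a cause is the first level that contains it. This measure does not depend on a specification language, so a lower bound applies to every negation-free formalism with $k$ alternating blocks of quantifiers over time.

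Our first result is that the measure is nevertheless a finite-state one. An $\omega$-regular language lies in $\Sp{k}$ if and only if it is defined by a negation-free formula with $k$ alternating regular modalities (Theorem~\ref{thm:finite}). Landweber~\cite{Landweber} characterized the first two Borel levels by automata, and without the ban on negation every $\omega$-regular language lies in the third. The positive hierarchy needs a proof for all $k$, because it is strict at every level (Corollary~\ref{cor:strict}).

\subsection{Complexity of Causal Depth}

For the simplest persistence effect $\Diamond\Box\neg o$, the largest depth of a cause in a system with $n$ states lies between $2n-5$ and $2n+1$ (Theorems~\ref{thm:lower} and~\ref{thm:upper}). The upper bound comes from the ranks of Kupferman and Vardi~\cite{KV}. The lower bound shows that no negation-free description, finite-state or not, can save more than a constant number of these ranks.

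Our main result is that depth cannot be computed. For every $k\geq3$ it is undecidable whether a monotone LTL formula defines a set in $\Sp{k}$. It is also undecidable whether it has a negation-free reactivity normal form (Theorem~\ref{thm:gap} and Corollary~\ref{cor:undec}). The threshold is exact, since the first two levels are decidable. When a negation-free normal form exists, no computable function bounds its size. This is in contrast to the elementary bounds for cause automata in~\cite{FFMS,CFS}. Linear depth and undecidability hold for \emph{every} $\omega$-regular effect on the outputs that is not a recurrence property (Theorem~\ref{thm:dichotomy}).

\begin{table}
\caption{Causes of an $\omega$-regular effect on the outputs of a system with $n$ states.}\label{tab:results}
\centering
\begin{tabular}{lll}
\toprule
\textbf{Effect} & \textbf{Cause}~\cite{FFMS,CFS} & \textbf{With actual events only}\\
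\midrule
Safety & safety & $\Pp{1}$ (Cor.~\ref{cor:closure})\\
Guarantee & guarantee & $\Sp{1}$ (Cor.~\ref{cor:closure})\\
Recurrence & recurrence & $\Pp{2}$ (Cor.~\ref{cor:closure})\\
Any other & reactivity & depth $\Theta(n)$, undecidable\\
 & & from level 3 on (Thm.~\ref{thm:dichotomy})\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Outline}

Section~\ref{sec:prelim} collects the facts that we use. Section~\ref{sec:causality} recalls temporal causes and defines their depth. Section~\ref{sec:finite} proves the finite-state characterization by a topological argument. Section~\ref{sec:complexity} contains the bounds on depth, the undecidability proof, and the dichotomy. Related work and a summary follow in Sections~\ref{sec:related} and~\ref{sec:summary}. Three auxiliary lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and Properties}

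Let $I$ be a finite set of inputs and $\Sigma=2^I$. For words $u,v$ of the same finite or infinite length, we write $u\sqsubseteq v$, and say that $v$ \emph{dominates} $u$, if $u_t\subseteq v_t$ for all $t$. The upward and downward closures of a language $L$ are $\up L$ and $\down L$, and $L$ is \emph{monotone} if $L=\up L$. We write $\overline{L}$ for the complement and $w^{-1}L=\{z\mid wz\in L\}$ for a \emph{residual}. The \emph{dual} of $L$ is $L^d=\{z\mid \tilde z\notin L\}$, where $\tilde z_t=I\setminus z_t$. A set \emph{separates} $A$ from $B$ if it contains $A$ and is disjoint from $B$.

In the Cantor topology, the safety, guarantee, recurrence, and persistence properties are the closed, open, $G_\delta$, and $F_\sigma$ sets, respectively~\cite{MP}.

\subsection{Automata and Systems}

NBW stands for nondeterministic B\"uchi word automaton. We call $\omega$-regular languages simply \emph{regular}. They have finitely many residuals, and their equivalence is decidable.

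\begin{fact}[Landweber~\cite{Landweber}]\label{fact:landweber}
It is decidable whether a regular language is closed, open, $G_\delta$, or $F_\sigma$. The language of a deterministic Muller automaton is $G_\delta$ iff no reachable accepting loop is contained in a rejecting loop.
\end{fact}

As in~\cite{CFS}, a \emph{system} $\TT$ has a finite state set $S$, an initial state $s_0$, a transition function $\delta:S\times2^I\to2^S$, and an output labeling $l:S\to2^O$. A trace is a word with letters $a_t\cup l(s_{t+1})$, where $s_{t+1}\in\delta(s_t,a_t)$. The system is \emph{deterministic} if every $\delta(s,a)$ is a singleton.

\subsection{Baire Category}

A set is \emph{meager} if it is a countable union of nowhere dense sets, and \emph{comeager} if its complement is meager. Closed subspaces of Polish spaces are Polish.

\begin{fact}[{\cite[Sec.~8]{Kechris}}]\label{fact:baire}
Let $U$ be a nonempty open set in a Polish space. Then $U$ is not meager. If countably many Borel sets cover $U$ up to a meager set, then one of them is comeager in a nonempty basic open subset of $U$.
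\end{fact}

The \emph{B\"uchi topology}~\cite{SS} on $\Sigma^\omega$ has the regular languages as a basis. It refines the Cantor topology. We use it only in Section~\ref{sec:topology}.

\begin{fact}[Carton, Finkel, and Lecomte~\cite{CFL}]\label{fact:polish}
The B\"uchi topology is Polish.
\end{fact}

\section{Temporal Causality}\label{sec:causality}

Fix a system $\TT$, an ultimately periodic observed trace $\pi$, and a regular effect $E\subseteq(2^{I\cup O})^\omega$. The \emph{agreement word} $\ag(\rho)\in\Sigma^\omega$ of a trace or input sequence $\rho$ lists at time $t$ the inputs on which $\rho_t$ and $\pi_t$ agree. Thus $i\in\ag(\rho)_t$ says that the actual event concerning $i$ at time $t$ also occurs in $\rho$. Under subset similarity, $\sigma$ is at least as similar to $\pi$ as $\rho$ iff $\ag(\rho)\sqsubseteq\ag(\sigma)$. On input sequences, $\ag$ is a homeomorphism that preserves regularity in both directions. We identify a cause with its image under $\ag$, and take the characterization of~\cite{FFMS} as the definition.

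\begin{definition}[Temporal Cause~\cite{FFMS}]
The \textbf{cause} of $E$ on $\pi$ in $\TT$ is the set
$$C=\{z\in\Sigma^\omega\mid\forall\sigma\in\traces(\TT):z\sqsubseteq\ag(\sigma)\to\sigma\in E\},$$
provided that this set is nonempty.
\end{definition}

The cause is monotone, and an NBW for it can be computed~\cite{FFMS}. If all inputs are always true on $\pi$, then $\ag(\sigma)$ is just the input sequence of $\sigma$. This is the case in all our lower bounds.

\begin{definition}[Depth]
The class $\Sp{0}=\Pp{0}$ consists of $\emptyset$, $\Sigma^\omega$, and the finite unions of finite intersections of the sets $\{z\mid i\in z_t\}$. The class $\Sp{k+1}$ consists of the countable unions of sets in $\Pp{k}$, and $\Pp{k+1}$ of the countable intersections of sets in $\Sp{k}$. The \textbf{depth} of $L$ is the least $k$ with $L\in\Sp{k}\cup\Pp{k}$. A \textbf{positive reactivity property} is a finite union of finite intersections of regular sets in $\Sp{2}\cup\Pp{2}$.
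\end{definition}

By induction, all these sets are monotone and $\Sp{k}\cup\Pp{k}\subseteq\Sp{k+1}\cap\Pp{k+1}$. Each class is closed under finite unions and intersections, under residuals, and under $L\mapsto(\up u)L$ for $u\in\Sigma^*$. Duality exchanges $\Sp{k}$ and $\Pp{k}$. Positive reactivity properties lie in $\Sp{3}\cap\Pp{3}$.

\begin{example}
If the system has one state and all inputs are true on $\pi$, then every nonempty monotone effect on the inputs is its own cause. The cause $\Box\Diamond a=\bigcap_t\bigcup_{t'\geq t}\{z\mid a\in z_{t'}\}$ is in $\Pp{2}$. The cause $\Diamond\Box b\lor\Box\Diamond a$ is a positive reactivity property.
\end{example}

On the first two levels the ban on negation costs nothing.

\begin{lemma}[Cenzer~\cite{Cenzer}]\label{lem:cenzer}
A monotone set is in $\Pp{1}$, $\Sp{1}$, $\Sp{2}$, or $\Pp{2}$ iff it is closed, open, $F_\sigma$, or $G_\delta$, respectively.
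\end{lemma}
\begin{proof}
A monotone closed set $F$ is the intersection over all $n$ of the $\Sp{0}$ sets $\bigcup_u(\up u)\Sigma^\omega$, where $u$ ranges over the prefixes of length $n$ of words in $F$. A monotone union $\bigcup_nF_n$ of closed sets equals $\bigcup_n\up F_n$, and $\up F_n$ is closed by compactness. The other two cases are dual, and the converse implications are clear.
\end{proof}

Effects outside the recurrence class produce all monotone regular languages as causes.

\begin{lemma}\label{lem:realize}
Let $E_0=\Diamond\Box\neg o$ for an output $o$.
\begin{enumerate}
\item From a nonempty monotone regular $L$ one can compute a system and a trace on which $L$ is the cause of $E_0$.
\item Let $E\subseteq(2^O)^\omega$ be regular and not a recurrence property. From a system with $n$ states and a trace on which $E_0$ has the cause $C$, one can compute a system with $O(n)$ states and a trace on which $E$ has the cause $C$.
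\end{enumerate}
\end{lemma}
\begin{proof}
1) View a complete NBW for $\overline L$ with one initial state as a system that outputs $o$ in the accepting states. Let $\pi$ be an ultimately periodic trace whose input letters all equal $I$. Then $z$ is outside the cause iff some word of $\overline L$ dominates $z$, which means $z\in\overline L$.

2) By Fact~\ref{fact:landweber}, a deterministic Muller automaton for $E$ has an accepting loop inside a rejecting loop. Let $u$ lead to a state of the smaller loop. Let $v$ and $w$ lead from this state back to itself through exactly the states of the smaller and the larger loop, respectively. Passing to powers, we get $|v|=|w|=\ell$. A word $uw_1w_2\cdots$ with $w_i\in\{v,w\}$ is in $E$ iff $w_i=w$ only finitely often. The new system simulates the old one and first outputs $uv$. In each later window of $\ell$ steps, it outputs $w$ if the old system produced $o$ in the preceding window, and $v$ otherwise. Corresponding traces have the same inputs, and the new trace is in $E$ iff the old one is in $E_0$.
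\end{proof}

\section{Finite-State Descriptions}\label{sec:finite}

The unions and intersections in the definition of depth are arbitrary and need not even be computable. In this section, we show that for regular languages they can be replaced by regular modalities at no cost in depth.

\subsection{Linguistic Formulation}

For a monotone regular $U\subseteq\Sigma^*$ and $L\subseteq\Sigma^\omega$, let
\begin{align*}
\langle U\rangle L&=\{uz\mid u\in U\text{ and }z\in L\},\\
[U]L&=\{x\mid u\in U\text{ or }z\in L\text{ whenever }x=uz\}.
\end{align*}
These are the two modalities of linear dynamic logic, written so that both are monotone in $U$.

\begin{definition}
Let $\Sf{0}=\Pf{0}=\Sp{0}$. The class $\Sf{k+1}$ consists of the finite unions of sets $\langle U\rangle P$ with $P\in\Pf{k}$. The class $\Pf{k+1}$ consists of the finite intersections of sets $[U]S$ with $S\in\Sf{k}$. In both cases $U$ is monotone and regular. We call the resulting expressions \textbf{formulas}.
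\end{definition}

Formulas are finite objects and define regular languages effectively. Since $(\langle U\rangle P)^d=[U^d]P^d$, duality exchanges $\Sf{k}$ and $\Pf{k}$. Since $\langle U\rangle P=\bigcup_{u\in U}(\up u)P$, we have $\Sf{k}\subseteq\Sp{k}$ and $\Pf{k}\subseteq\Pp{k}$.

\begin{lemma}\label{lem:lattice}
The classes $\Sf{k}$ and $\Pf{k}$ are closed under finite unions, finite intersections, and residuals.
\end{lemma}

The proof is in the appendix.

\begin{theorem}[Finite-State Separation]\label{thm:finite}
Let $A$ and $B$ be regular and $k\geq0$. If a set in $\Sp{k}$ separates $A$ from $B$, then so does a set in $\Sf{k}$. In particular, $\Sf{k}$ is the class of regular sets in $\Sp{k}$. The same holds for $\Pp{k}$ and $\Pf{k}$.
\end{theorem}

Causes of safety, guarantee, and recurrence effects belong to the same class as the effect~\cite[Cor.~1]{CFS}. With Lemma~\ref{lem:cenzer} and Theorem~\ref{thm:finite}, they therefore have negation-free descriptions of the same shape.

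\begin{corollary}\label{cor:closure}
The cause of a regular safety, guarantee, or recurrence effect is in $\Pf{1}$, $\Sf{1}$, or $\Pf{2}$, respectively.
\end{corollary}

\subsection{Proof via Topology}\label{sec:topology}

We first localize the problem to words with the same limit behavior. A language $T$ is \emph{prefix-independent} if $uz\in T\Leftrightarrow z\in T$ for all $u\in\Sigma^*$ and $z\in\Sigma^\omega$. The \emph{tail class} of a word $x$ is the intersection of all prefix-independent regular languages that contain $x$. These languages are closed under complement, so the tail classes partition $\Sigma^\omega$. A tail class $X$ is prefix-independent and closed in the B\"uchi topology. By Fact~\ref{fact:polish} it is a Polish space, with the sets $R\cap X$ for regular $R$ as a basis.

\begin{lemma}\label{lem:tail}
Let $X$ be the tail class of $x$ and let $R$ be regular.
\begin{enumerate}
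\item If $R$ meets $X$, then $R\cap X$ contains a word that has a suffix in common with $x$.
\item If $R$ is disjoint from $X$, then it is disjoint from some prefix-independent regular $T\supseteq X$.
\item Every cover of $\Sigma^\omega$ by prefix-independent regular languages has a finite subcover.
\end{enumerate}
\end{lemma}

This proof is also in the appendix. The main step turns separation up to meager sets into exact separation by a formula.

\begin{lemma}\label{lem:local}
Let $X,Y$ be tail classes, $A,B$ regular, and $S\in\Sp{k}$. Suppose that $(A\cap X)\setminus S$ is meager in $X$ and that $B\cap Y\cap S$ is meager in $Y$. Then some $W\in\Sf{k}$ separates $A\cap X$ from $B\cap Y$. The same holds for $\Pp{k}$ and $\Pf{k}$.
\end{lemma}
\begin{proof}
The two statements are dual, since $z\mapsto\tilde z$ is a homeomorphism of the B\"uchi topology that permutes the tail classes. We use induction on $k$. For $k=0$ the set $S$ is regular, so the two meager sets are open and hence empty. We take $W=S$.

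Now let $S=\bigcup_nS_n$ with $S_n\in\Pp{k}$. For $u\in\Sigma^*$ put
$$B_u=\{z\mid vz\in B\text{ for some }v\sqsupseteq u\}\enspace.$$
Each $B_u$ is a union of residuals of $B$, so there are finitely many such sets, say $q$. We have $B_{ua}=\bigcup_{b\supseteq a}b^{-1}B_u$, and $u\sqsubseteq u'$ implies $B_{u'}\subseteq B_u$. Hence $U_w=\{u\mid B_u\subseteq B_w\}$ is regular and monotone for every $w$. For $P\in\Pf{k}$ define
$$\widehat P=\bigcup_{w\in\Sigma^*}\langle U_w\rangle\,(w^{-1}P)\enspace.$$
This union has finitely many distinct terms, so $\widehat P\in\Sf{k+1}$ by Lemma~\ref{lem:lattice}.

\medskip
\noindent\emph{Claim:} If $P$ is disjoint from $B\cap Y$, then so is $\widehat P$.

Suppose that $uz\in B\cap Y$ with $u\in U_w$ and $wz\in P$. Then $z\in B_u\subseteq B_w$, so $vz\in B$ for some $v\sqsupseteq w$. We have $vz\in P$ because $P$ is monotone, and $vz\in Y$ because $Y$ is prefix-independent. This contradiction proves the claim.

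\medskip
We construct $W$ in rounds, starting from $W_0=\emptyset$. Fix $x\in X$. If $A\cap X\subseteq W_{i-1}$, we stop. Otherwise $(A\setminus W_{i-1})\cap X$ is a nonempty open subset of $X$. By Fact~\ref{fact:baire} there are an index $n$ and a regular $R_i\subseteq A\setminus W_{i-1}$ meeting $X$ such that $(R_i\cap X)\setminus S_n$ is meager in $X$. Moreover, $B\cap Y\cap S_n$ is meager in $Y$. By induction, some $P_i\in\Pf{k}$ separates $R_i\cap X$ from $B\cap Y$. Put $W_i=W_{i-1}\cup\widehat{P_i}$. Using Lemma~\ref{lem:tail}.1, choose $x^i\in R_i\cap X$ that has a suffix in common with $x$.

Every $W_i$ is in $\Sf{k+1}$ and is disjoint from $B\cap Y$. It remains to show that the construction stops. Suppose that $q+1$ rounds are completed. The words $x^1,\dots,x^{q+1}$ have a common suffix $z$, say $x^i=w_iz$. There are $i<j$ with $B_{w_i}=B_{w_j}$, and so $w_j\in U_{w_i}$. From $x^i\in P_i$ we get $z\in w_i^{-1}P_i$. Therefore $x^j\in\widehat{P_i}\subseteq W_{j-1}$, which contradicts $x^j\in R_j$.
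\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For all tail classes $X$ and $Y$, Lemma~\ref{lem:local} gives $W_{X,Y}\in\Sf{k}$ that separates $A\cap X$ from $B\cap Y$. Apply Lemma~\ref{lem:tail}.2 to $A\setminus W_{X,Y}$ and to $B\cap W_{X,Y}$. We obtain prefix-independent regular sets $T_{X,Y}\supseteq X$ and $T'_{X,Y}\supseteq Y$ such that $W_{X,Y}$ separates $A\cap T_{X,Y}$ from $B\cap T'_{X,Y}$.

Fix $X$. By Lemma~\ref{lem:tail}.3, finitely many of the sets $T'_{X,Y}$ cover $\Sigma^\omega$. Let $W_X$ and $T_X$ be the intersections of the corresponding sets $W_{X,Y}$ and $T_{X,Y}$. Then $W_X\in\Sf{k}$ separates $A\cap T_X$ from $B$, and $T_X\supseteq X$. Finitely many of the sets $T_X$ cover $\Sigma^\omega$, and the union of the corresponding sets $W_X$ separates $A$ from $B$. The statement for $\Pp{k}$ is dual.
\end{proof}

\section{Complexity}\label{sec:complexity}

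We now determine how deep causes can be, and then show that their depth cannot be computed. Both proofs rely on one combinatorial criterion.

\subsection{Lower bounds}

A \emph{generator} is a countable directed multigraph in which every vertex has an outgoing edge and every edge is labeled with a word from $\Sigma^+$. The infinite paths from a vertex form a Polish space, whose basic open sets are given by finite paths. Concatenating the labels is a continuous map to $\Sigma^\omega$. A vertex \emph{forces} $L$ if comeagerly many paths from it have a label in $L$. We use two simple observations.
\begin{itemize}
\item If $g$ forces $L$ and a finite path with label $u$ leads from $g$ to $g'$, then $g'$ forces $u^{-1}L$.
\item If an edge of some kind can be reached from every vertex, then comeagerly many paths use infinitely many edges of this kind.
\end{itemize}
Given generators $\GG$ and $\HH$, an edge of $\GG$ and an edge of $\HH$ \emph{match} if the label of the second dominates the label of the first.

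\begin{definition}
A \textbf{ladder} of height $k$ consists of sets $Z_1,\dots,Z_k$ of pairs of vertices of $\GG$ and $\HH$ such that the following holds for all $(g,h)\in Z_j$.
\begin{enumerate}
\item[(a)] If $j$ is odd, every edge from $g$ is matched by an edge from $h$ such that the pair of targets is in $Z_j$. If $j$ is even, the same holds with the roles of $g$ and $h$ exchanged.
\item[(b)] If $j>1$, some pair of matching edges leads from $(g,h)$ into $Z_{j-1}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ladder}
Let $(g,h)\in Z_k$ for a ladder of height $k\geq1$. If $g$ forces $L$ and $h$ forces $\overline L$, then $L\notin\Sp{k}$ for odd $k$, and $L\notin\Pp{k}$ for even $k$.
\end{lemma}
\begin{proof}
We use induction on $k$. Let $k$ be odd and suppose that $L=\bigcup_nP_n$ with $P_n\in\Pp{k-1}$. By Fact~\ref{fact:baire}, a finite path with some label $u$ leads from $g$ to a vertex $g'$ that forces $u^{-1}P_n$ for some $n$. This remains true if the path is extended. By~(a), a path with a label $v\sqsupseteq u$ leads from $h$ to a vertex $h'$ with $(g',h')\in Z_k$. As $P_n$ is monotone,
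$$u^{-1}P_n\subseteq v^{-1}P_n\subseteq v^{-1}L\enspace.$$
Thus $h'$ forces the complement of $u^{-1}P_n$. If $k=1$, we may take $u$ so long that $u^{-1}P_n$ is $\emptyset$ or $\Sigma^\omega$. Then $g'$ or $h'$ forces $\emptyset$, which is impossible. If $k>1$, we extend both paths by~(b), so that $(g',h')\in Z_{k-1}$. Then $u^{-1}P_n\in\Pp{k-1}$ contradicts the induction hypothesis.

Let $k$ be even and suppose that $L=\bigcap_nS_n$ with $S_n\in\Sp{k-1}$. Now a path with some label $v$ leads from $h$ to a vertex $h'$ that forces the complement of $v^{-1}S_n$ for some $n$. Using~(a) and~(b), and extending $v$ by one edge, we reach $(g',h')\in Z_{k-1}$ along a path from $g$ with a label $u\sqsubseteq v$. Since $u^{-1}L\subseteq u^{-1}S_n\subseteq v^{-1}S_n$, the vertex $g'$ forces $v^{-1}S_n\in\Sp{k-1}$. This again contradicts the induction hypothesis.
\end{proof}

Our first application is a network whose inputs block individual connections.

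\begin{theorem}\label{thm:lower}
For every $n\geq1$ there is a deterministic system with $n+2$ states in which a cause of $\Diamond\Box\neg o$ is not in $\Pp{2n-1}$. In particular, its depth is at least $2n-1$.
\end{theorem}
\begin{proof}
The states are the \emph{nodes} $0,\dots,n$ and a sink. Node $1$ is initial, and only node $0$ outputs $o$. The set $I$ consists of all pairs of nodes. On the letter $I\setminus\{(p,q)\}$ the system moves from $p$ to $q$. All other transitions lead to the sink. On the observed trace all inputs are always true.

Let $K$ be the set of words $z$ for which some sequence of nodes $1=p_0,p_1,\dots$ visits $0$ infinitely often and satisfies $(p_t,p_{t+1})\in z_t$ for all $t$. The cause is $K^d$, so we have to show that $K\notin\Sp{2n-1}$.

The vertices of $\GG$ are the nodes, with an edge labeled $\{(p,q)\}$ from $p$ to $q$. Node $1$ forces $K$.

The vertices of $\HH$ are the \emph{rankings}. These are the maps $f$ from the nodes to $\{0,\dots,2n-2\}$ that attain all $n-1$ odd values and for which $f(0)$ is even. For each node $q$ and each even value $j$, there is a ranking with $f(q)=j$. Any two rankings $f,f'$ are joined by two edges. The \emph{open} edge is labeled with the letter $\{(p,q)\mid f'(q)\leq f(p)\}$. The label of the \emph{cutting} edge omits from this letter the pairs for which $f'(q)=f(p)$ is even.

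Consider a path of $\HH$ with infinitely many cutting edges, and a sequence of nodes that follows its label. The ranks along this sequence do not increase, and their final value must be odd. Hence the sequence visits $0$ only finitely often. So every ranking forces $\overline K$.

Put $Z_{j+1}=\{(p,f)\mid f(p)=j\}$ for $0\leq j\leq2n-2$. For even $j$, the edge from $p$ to $q$ is matched by the open edge to any ranking $f'$ with $f'(q)=j$. For odd $j$, an edge from $f$ to $f'$ is matched by the edge to a node $q$ with $f'(q)=j$. This proves~(a). For~(b), choose $f'$ and $q$ with $f'(q)=j-1$ and take the open edge. Lemma~\ref{lem:ladder} applies to node $1$ and a ranking with $f(1)=2n-2$.
\end{proof}

\subsection{Upper bounds}

The matching upper bound is a positive reading of the following result.

\begin{fact}[Kupferman and Vardi~\cite{KV}]\label{fact:kv}
Consider a graph with levels $0,1,\dots$, at most $w$ vertices on each level, edges only from each level to the next, and some accepting vertices. Remove vertices in rounds $0,1,\dots$ as follows. An even round removes the vertices with finitely many remaining descendants. An odd round removes the vertices that cannot reach an accepting vertex in the remaining graph. Then a vertex is removed by the end of round $2w$ iff no path from it visits accepting vertices infinitely often.
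\end{fact}

\begin{theorem}\label{thm:upper}
Let $\TT$ have $n$ states, and let $\overline E$ be recognized by an NBW with $r$ states, one of them initial. Then the cause of $E$ is in $\Sp{2nr+1}$. For $E=\Diamond\Box\neg o$ it is in $\Sp{2n+1}$.
\end{theorem}
\begin{proof}
For $z\in\Sigma^\omega$ we define a graph whose vertices $(s,q,t)$ consist of a system state, an NBW state, and a level. There is an edge from $(s,q,t)$ to $(s',q',t+1)$ if some $a\subseteq I$ agrees with $\pi_t$ on all inputs in $z_t$, satisfies $s'\in\delta(s,a)$, and lets the NBW move from $q$ to $q'$ on $a\cup l(s')$. A vertex is accepting if $q$ is. The word $z$ is in the cause iff no path from the initial vertex visits accepting vertices infinitely often. The absence of a given edge is a $\Sp{0}$ condition on $z$.

Let $W_j(v)$ be the set of words for which $v$ is removed by the end of round $j$. Call a finite sequence of vertices on consecutive levels \emph{blocked} if one of its edges is absent or one of its vertices is removed before round $j$. For even $j$, we have $z\in W_j(v)$ iff there is an $\ell$ such that the finitely many sequences of length $\ell$ from $v$ are all blocked. For odd $j$, we have $z\in W_j(v)$ iff all sequences from $v$ to an accepting vertex are blocked. By induction, $W_j(v)\in\Sp{j+1}$ for even $j$ and $W_j(v)\in\Pp{j+1}$ for odd $j$. Fact~\ref{fact:kv} with $w=nr$ gives the first claim. For the second, omit $q$ and let $(s,t)$ be accepting if $o\in l(s)$.
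\end{proof}

\begin{corollary}\label{cor:strict}
For every $k\geq1$, the effect $\Diamond\Box\neg o$ has a cause in $\Sp{k}\setminus\Pp{k}$ and a cause in $\Pp{k}\setminus\Sp{k}$.
\end{corollary}
\begin{proof}
Suppose not. By Lemma~\ref{lem:realize}.1, duality, and Theorem~\ref{thm:finite}, we have $\Sf{k}=\Pf{k}$ over every set of inputs. For $P\in\Pf{k}$, the set $\langle U\rangle P$ is then a regular set in $\Sp{k}$. Hence $\Sf{k+1}=\Sf{k}$, and dually $\Pf{k+1}=\Pf{k}$. So all higher classes of formulas equal $\Sf{k}$. By Theorems~\ref{thm:finite} and~\ref{thm:upper} every cause is in one of them. This contradicts Theorem~\ref{thm:lower}.
\end{proof}

\subsection{Undecidability}

A \emph{domino system} is a finite nonempty set $D$ of tiles with horizontal and vertical compatibility relations. It tiles the plane iff it tiles every finite square. The set of domino systems that do not tile the plane is complete for the recursively enumerable sets~\cite{Berger}.

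\begin{theorem}\label{thm:gap}
From a domino system and a number $m\geq2$, one can compute an LTL formula whose language $L$ is nonempty and monotone, such that the following holds.
\begin{enumerate}
\item If the plane can be tiled, then $L$ has depth at least $m$.
\item Otherwise $L$ is a positive reactivity property.
\end{enumerate}
\end{theorem}

The idea is to run $m$ parallel tracks that play the role of the ranks in Theorem~\ref{thm:lower}, and to let them carry successive rows of a tiling. If the plane can be tiled, a single track looks like any other, and a ladder exists. If it cannot, rows have bounded height, and the heights seen along a track tell it apart from the others.

\subsubsection{Construction}

A \emph{row} is a word over $\Gamma=D\times\{0,1\}$ whose tiles are horizontally compatible and in which exactly one position carries the flag $1$. We write $c\to c'$ if the rows have the same length, $c'$ fits on top of $c$, and the flag of $c'$ is one position to the right of the flag of $c$. A \emph{chain} is a sequence $c^0\to\dots\to c^N$. Because of the flags, its rows have length at least $N+1$. Hence there are arbitrarily long chains iff the plane can be tiled. A \emph{strip} is a chain of $m$ rows, read column by column as a word over $\Gamma^m$.

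The \emph{lanes} are the residues modulo $3m$. A \emph{window} is a set of $m$ consecutive lanes. If $p$ and $q$ lie in a common window, their \emph{signed distance} is the integer in $(-m,m)$ that is congruent to $q-p$. If both advance by $0$ or $1$ and then lie in a common window again, their signed distance changes by at most one. There are two kinds of inputs \emph{on lane $p$}:
\begin{itemize}
\item the \emph{cells} $(p,\gamma)$ with $\gamma=(\gamma_0,\dots,\gamma_{m-1})\in\Gamma^m$;
\item the \emph{links} $(p,b,p')$ with $b\in\{0,1\}$ and $p'\in\{p,p+1\}$. A link is \emph{marked} if $b=1$.
\end{itemize}
For a strip $c=c_1\cdots c_\ell$ and a link $(p,b,p')$, the word
$$\theta(p,c,b,p')=\{(p,c_1)\}\cdots\{(p,c_\ell)\}\,\{(p,b,p')\}$$
is a \emph{block} on lane $p$ with target $p'$. A \emph{thread} is an infinite concatenation of blocks in which the target of each block is the lane of the next. It is \emph{accepting} if it contains infinitely many marked links. Let $K$ be the set of words with a suffix that dominates an accepting thread.

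A letter is \emph{consistent} if it satisfies three conditions.
\begin{enumerate}
\item[(i)] It does not contain both a cell and a link.
\item[(ii)] The lanes of its inputs lie in one window.
\item[(iii)] If it contains $(p,\gamma)$ and $(p+d,\gamma')$ with $0\leq d<m$, then $\gamma'_j=\gamma_{j+d}$ for all $0\leq j<m-d$.
\end{enumerate}
Let $M$ be the set of words in which all but finitely many letters are consistent. We define
$$L=K\cup\overline M\enspace.$$
Subsets of consistent letters are consistent, so $L$ is monotone. It is nonempty, and an NBW for it can be computed.

\begin{lemma}\label{lem:ltl}
The language $L$ is definable in LTL.
\end{lemma}

The proof is in the appendix. A defining formula can then be found by enumeration. We turn to the two cases.

\subsubsection{The plane can be tiled}

For every $N$, fix a chain with $N+m$ rows. For $0\leq i\leq N$, let $c^{N,i}$ be the strip formed by its rows $i,\dots,i+m-1$.

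The vertices of $\GG$ are the pairs $(p,r)$ of a lane and a number $r\in\NN$. There is an edge from $(p,r)$ to $(p',r')$ with label $\theta(p,c^{N,i},b,p')$ whenever $(p,b,p')$ is a link, $r\leq r'$, and $r\leq i\leq N-r$. Thus $r$ is a promise to stay away from both ends of the chains. Every vertex of $\GG$ forces $K\subseteq L$.

The vertices of $\HH$ are also pairs $(d,s)$ of a lane and a number. At such a vertex we call lane $d+j$ \emph{track $j$}, for $0\leq j<m$. Let $e\in\{0,1\}$, $s\leq s'$, $s\leq i$, and $i+m-1\leq N-s$. For each such choice, there are an \emph{open} and a \emph{cutting} edge from $(d,s)$ to $(d+e,s')$. Their labels start with one letter for each column $t$ of the chain, namely
$$\{(d+j,\,c^{N,i+j}_t)\mid0\leq j<m\}\enspace.$$
They end with one letter that consists of the following links:
\begin{itemize}
\item $(d+j,0,d+e+j)$ for odd $j$;
\item $(d+j,b,d+e+j)$ for even $j$ and $b\in\{0,1\}$, if the edge is open;
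\item $(d+j,0,d+j)$ for $j\geq1$, if $e=1$.
\end{itemize}
Links of the first two kinds stay on track $j$, and links of the third kind descend to track $j-1$. All letters are consistent.

Consider a path of $\HH$ with infinitely many cutting edges, and a thread dominated by a suffix of its label. The track of this thread never increases, so it is eventually constant. The final track is not even, because of the cutting edges. On an odd track there are no marked links. Hence every vertex of $\HH$ forces $M\setminus K=\overline L$.

For $0\leq j<m$, let $Z_{j+1}$ consist of the pairs $((p,r),(d,s))$ with $p=d+j$ that satisfy
$$r\geq s+m\ \text{ if $j$ is even},\qquad s\geq r\ \text{ if $j$ is odd}.$$
We check that this is a ladder.

For~(a) with even $j$, take an edge of $\GG$ with the strip $c^{N,i}$ and the target $p'=p+e$. We have $i-j\geq s$ and $i-j+m-1\leq N-s$. So $\HH$ has an open edge with the parameters $N$, $i-j$, $e$, and $s'=s$. It matches the given edge, and the targets are in $Z_{j+1}$.

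For~(a) with odd $j$, take an edge of $\HH$ with the parameters $N$, $i$, and $e$. Then $r\leq i+j\leq N-r$. The edge of $\GG$ with the label $\theta(p,c^{N,i+j},0,p+e)$ and $r'=r$ matches it, and the targets are in $Z_{j+1}$.

For~(b), let $j\geq1$, $i=\max(r,s)$, and $N=2i+m$. An edge of $\HH$ with the parameters $N$, $i$, and $e=1$ matches an edge of $\GG$ with the label $\theta(p,c^{N,i+j},0,p)$. Afterwards $p$ is track $j-1$. The numbers $r'\geq r$ and $s'\geq s$ can be chosen freely, so we can meet the inequality required by $Z_j$.

By Lemma~\ref{lem:ladder}, $L$ is missing from one of $\Sp{m}$ and $\Pp{m}$. Both classes contain every set of depth less than $m$. This proves the first statement of Theorem~\ref{thm:gap}.

\subsubsection{The plane cannot be tiled}

Now the lengths of chains are bounded. Let $\hgt(c)$ be the greatest length of a chain that ends in the row $c$. Then $c\to c'$ implies $\hgt(c)<\hgt(c')$. The rows of each given height form a regular language, since $\to$ is recognized by a synchronous two-tape automaton. The \emph{height} of a block is the height of the bottom row of its strip. Condition~(iii) has the following consequence.
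\begin{itemize}
\item[$(*)$] If a word of consistent letters dominates a block on lane $p$ and a block on lane $p+d$, where $0<d<m$, then the second block is strictly higher than the first.
\end{itemize}

Let $\Inf$ be the set of words with infinitely many letters that contain a link. For each of the finitely many intervals $J$ of possible heights, let $X_J$ be the topological closure of the set of threads whose blocks all have their height in $J$. A word in $X_J$ has only singleton letters, and if it is in $\Inf$, then it is such a thread.

Let $x\in X_J$ and $x\sqsubseteq y$. A \emph{detour} of $x$ in $y$ is a finite sequence of blocks, each with the lane of the next as its target, that can replace a sequence of consecutive blocks of $x$. This means that it has the same total length, the same first lane, and the same last target, and that it is dominated by $y$ at these positions. A detour is \emph{marked} if it contains a marked link.

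Let $Y_J$ be the set of words $y$ that have only consistent letters and dominate some $x\in X_J$ with no marked detour in $y$. The conditions on the pair $(x,y)$ are regular and closed. By compactness, $Y_J$ is closed as well. Put
$$F_J=\Sigma^*\cdot\up X_J\qquad\text{and}\qquad G_J=\Sigma^*\cdot\down Y_J\enspace.$$
By Lemma~\ref{lem:cenzer}, $F_J$ is a regular set in $\Sp{2}$, and $\overline{G_J}$, $\Inf$, and $\overline M$ are regular sets in $\Pp{2}$. The following claim therefore completes the proof of Theorem~\ref{thm:gap}.

\medskip
\noindent\emph{Claim:} $L=\overline M\cup\bigcup_J\big(\Inf\cap F_J\cap\overline{G_J}\big)$.

\medskip
\emph{From left to right.} Let a suffix of $z$ dominate an accepting thread $x'$. Let $J=[\alpha,\beta]$, where $\alpha$ and $\beta$ are the least and the greatest height that occur infinitely often in $x'$. Then $z\in\Inf\cap F_J$.

Suppose that $z\in G_J$. Then a suffix of $z$ is dominated by some $y\in Y_J$, with a witness $x\in X_J$. From some position on, $y$ dominates both $x$ and $x'$. By~(i), the two have their links at the same positions from there on. So $x$ is a thread, and the blocks of $x$ and $x'$ are eventually aligned.

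If $x$ and $x'$ share their lane in infinitely many blocks, then a part of $x'$ between two such blocks is a marked detour of $x$ in $y$. This is excluded. Otherwise the signed distance of their lanes, which is defined by~(ii), is eventually nonzero. It changes by at most one per block, so its sign is eventually constant. By~$(*)$, the blocks of $x'$ are eventually all higher than those of $x$, or eventually all lower. The heights in $x$ lie in $J$. Hence the heights in $x'$ are eventually all above $\alpha$, or eventually all below $\beta$. Both cases contradict the choice of $J$.

\medskip
\emph{From right to left.} Let $z\in M\cap\Inf\cap F_J$ and $z\notin K$. We show that $z\in G_J$. A suffix $y$ of $z$ dominates some $x\in X_J$. By~(i), $x$ is in $\Inf$ and hence a thread. If $x$ had marked detours in $y$ that start arbitrarily late, we could substitute infinitely many disjoint ones into $x$. The result would be an accepting thread dominated by $y$, contrary to $z\notin K$. So after finitely many blocks are dropped from $x$ and $y$, there is no marked detour and all letters of $y$ are consistent. The remaining suffix of $z$ is in $Y_J$. \hfill$\square$

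\begin{corollary}\label{cor:undec}
Let $\mathcal C$ be the class of positive reactivity properties, or $\Sp{k}$ or $\Pp{k}$ for a fixed $k\geq3$. Membership in $\mathcal C$ is complete for the recursively enumerable sets, both for monotone LTL formulas and for causes of $\Diamond\Box\neg o$ given by a system and a trace. For $\Sp{k}$ and $\Pp{k}$ with $k\leq2$, membership is decidable.
\end{corollary}
\begin{proof}
Hardness follows from Theorem~\ref{thm:gap} with $m=k+1$, or $m=4$ for positive reactivity, and from Lemma~\ref{lem:realize}.1. By Theorem~\ref{thm:finite}, membership can be confirmed by enumerating formulas and testing equivalence. For positive reactivity, we enumerate positive Boolean combinations of formulas from $\Sf{2}$ and $\Pf{2}$. The last statement follows from Lemma~\ref{lem:cenzer} and Fact~\ref{fact:landweber}, as $\Sp{0}=\Sp{1}\cap\Pp{1}$.
\end{proof}

\begin{corollary}\label{cor:size}
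Fix $k\geq3$. No computable function of the system and the trace bounds the size of the smallest $\Sf{k}$ formula for those causes of $\Diamond\Box\neg o$ that are positive reactivity properties.
\end{corollary}
\begin{proof}
Otherwise, take the cause from Theorem~\ref{thm:gap} with $m=k+1$ and test all $\Sf{k}$ formulas up to the bound. One of them defines the cause iff the plane cannot be tiled.
\end{proof}

\begin{remark}
Listing the inputs of each letter one after another only renames the events. This preserves regularity and all positive classes. Hence Corollary~\ref{cor:strict} and the undecidability for causes already hold for systems with a single input.
\end{remark}

\subsection{Closure under causal inference}

We can now classify all effects on the outputs. In the following statement, the set of inputs may vary with the system.

\begin{theorem}[Dichotomy]\label{thm:dichotomy}
Let $E\subseteq(2^O)^\omega$ be regular.
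\begin{enumerate}
\item If $E$ is a recurrence property, then all its causes are in $\Pf{2}$.
\item Otherwise, the largest depth of a cause of $E$ in a system with $n$ states is $\Theta(n)$. For each class $\mathcal C$ of Corollary~\ref{cor:undec}, it is undecidable whether the cause of $E$ on a given trace of a given system is in $\mathcal C$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement is part of Corollary~\ref{cor:closure}. The upper bound on the depth is Theorem~\ref{thm:upper}. Lemma~\ref{lem:realize}.2 transfers Theorem~\ref{thm:lower} and Corollary~\ref{cor:undec} from $\Diamond\Box\neg o$ to $E$.
\end{proof}

\section{Related Work}\label{sec:related}

\paragraph*{Methodology}
Dyck proved that every monotone Borel set is positive (see~\cite[Sec.~28]{Kechris}). Cenzer~\cite{Cenzer} showed that the first two levels are preserved, and Dougherty~\cite{Dougherty} that this fails at higher levels. Leach~\cite{Leach} recently reproved Dyck's theorem with infinite Karchmer--Wigderson games. These works concern arbitrary Borel sets, and we know of no earlier study of the positive hierarchy for $\omega$-regular languages. Theorem~\ref{thm:finite} is modeled on Louveau's separation theorem~\cite{Louveau}, with regular languages in place of effective sets and the B\"uchi topology~\cite{SS,CFL} in place of the Gandy--Harrington topology. The system of Theorem~\ref{thm:lower} is a full automaton in the sense of Yan~\cite{Yan}, and its rankings are those of~\cite{KV}. Gurumurthy et al.~\cite{GKSV} showed that the ranks collapse to a constant if the automaton may be replaced by an equivalent one. Our lower bound shows that this collapse needs negation.

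\paragraph*{Positive logics}
Ajtai and Gurevich~\cite{AG} separated monotone from positive first-order logic on finite structures. The closest result to Theorem~\ref{thm:gap} is due to Kuperberg~\cite{Kuperberg}, who proved that definability in positive first-order logic is undecidable for regular languages of finite words; see also~\cite{IKM}. From his proof we take the idea of superimposing successive configurations and of telling them apart by a bounded height. His result concerns one particular logic. It does not bear on depth, since every monotone language of finite words, padded to infinite words, needs only one countable union. Our lower bounds hold against arbitrary countable unions and intersections, and need a different argument.

The normalization procedure of Esparza, Rubio, and Sickert~\cite{ERS} introduces no negations. With Lemma~\ref{lem:cenzer}, it shows that every negation-free LTL formula defines a positive reactivity property. By Corollary~\ref{cor:strict}, no such procedure exists once regular modalities are allowed, whatever fixed level is taken as the target. By Theorem~\ref{thm:gap}, there is none for LTL formulas that are merely monotone.

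\paragraph*{Causality}
Temporal causes were introduced by Coenen et al.~\cite{Coenen} and synthesized as automata by Finkbeiner et al.~\cite{FFMS}. Beutner et al.~\cite{Beutner} treat effects that use only the next operator. Our starting point is the closure theorem of Carelli et al.~\cite{CFS}. Their complexity results measure the number of automaton states, which we do not address. Frenkel and Rutman Moshe~\cite{FR} study sets of events that suffice for an effect. In our encoding, the cause is the family of all these sufficient reasons, so our results also classify this family.

\section{Summary \& Conclusion}\label{sec:summary}

We have classified temporal causes by the number of alternations needed to describe them with actual events.
\begin{enumerate}
\item At every finite level, negation-free finite-state formulas define exactly the $\omega$-regular sets of that level of the positive Borel hierarchy.
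\item The hierarchy of causes is strict. For $\Diamond\Box\neg o$ and $n$ states, the worst-case depth is $2n\pm O(1)$.
\item Membership is decidable on the first two levels and undecidable on all higher ones, even for LTL-definable causes.
\item An $\omega$-regular effect on the outputs has causes of bounded depth iff it is a recurrence property.
\end{enumerate}
For effects beyond recurrence, an explanation tool must therefore accept either non-actual events or a number of alternations that grows with the system. Our proofs use that subset similarity compares computations letter by letter. We leave open whether Theorem~\ref{thm:finite} has a counterpart for other $\omega$-regular similarity relations.

\begin{thebibliography}{99}
\bibitem{AG} M. Ajtai and Y. Gurevich, ``Monotone versus positive,'' \emph{J. ACM}, vol.~34, no.~4, 1987.
\bibitem{Berger} R. Berger, ``The undecidability of the domino problem,'' \emph{Mem. Amer. Math. Soc.}, no.~66, 1966.
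\bibitem{Beutner} R. Beutner, B. Finkbeiner, H. Frenkel, and J. Siber, ``Checking and sketching causes on temporal sequences,'' in \emph{ATVA}, 2023.
\bibitem{CFS} M. Carelli, B. Finkbeiner, and J. Siber, ``Closure and complexity of temporal causality,'' in \emph{LICS}, 2025.
\bibitem{CFL} O. Carton, O. Finkel, and D. Lecomte, ``Polishness of some topologies related to word or tree automata,'' \emph{Log. Methods Comput. Sci.}, vol.~15, no.~2, 2019.
\bibitem{Cenzer} D. Cenzer, ``Monotone reducibility and the family of infinite sets,'' \emph{J. Symb. Log.}, vol.~49, 1984.
\bibitem{Coenen} N. Coenen, B. Finkbeiner, H. Frenkel, C. Hahn, N. Metzger, and J. Siber, ``Temporal causality in reactive systems,'' in \emph{ATVA}, 2022.
\bibitem{DG} V. Diekert and P. Gastin, ``First-order definable languages,'' in \emph{Logic and Automata: History and Perspectives}. Amsterdam Univ. Press, 2008.
\bibitem{Dougherty} R. Dougherty, ``Monotone but not positive subsets of the Cantor space,'' \emph{J. Symb. Log.}, vol.~52, 1987.
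\bibitem{ERS} J. Esparza, R. Rubio, and S. Sickert, ``Efficient normalization of linear temporal logic,'' \emph{J. ACM}, vol.~71, 2024.
\bibitem{FFMS} B. Finkbeiner, H. Frenkel, N. Metzger, and J. Siber, ``Synthesis of temporal causality,'' in \emph{CAV}, 2024.
\bibitem{FR} H. Frenkel and N. Rutman Moshe, ``Sufficient reasons and explanations for reactive systems,'' arXiv:2610.02184, 2026.
\bibitem{GKSV} S. Gurumurthy, O. Kupferman, F. Somenzi, and M. Y. Vardi, ``On complementing nondeterministic B\"uchi automata,'' in \emph{CHARME}, 2003.
\bibitem{HP} J. Y. Halpern and J. Pearl, ``Causes and explanations: A structural-model approach. Part I: Causes,'' \emph{Brit. J. Philos. Sci.}, vol.~56, 2005.
\bibitem{IKM} S. Iosti, D. Kuperberg, and Q. Moreau, ``Positive and monotone fragments of FO and LTL,'' in \emph{ICALP}, 2025.
\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}. Springer, 1995.
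\bibitem{Kuperberg} D. Kuperberg, ``Positive first-order logic on words and graphs,'' \emph{Log. Methods Comput. Sci.}, vol.~19, no.~3, 2023.
\bibitem{KV} O. Kupferman and M. Y. Vardi, ``Weak alternating automata are not that weak,'' \emph{ACM Trans. Comput. Log.}, vol.~2, no.~3, 2001.
\bibitem{Landweber} L. H. Landweber, ``Decision problems for $\omega$-automata,'' \emph{Math. Systems Theory}, vol.~3, 1969.
\bibitem{Leach} E. Leach, ``Infinite communication complexity and KW games,'' arXiv:2609.00633, 2026.
\bibitem{Louveau} A. Louveau, ``A separation theorem for $\Sigma^1_1$ sets,'' \emph{Trans. Amer. Math. Soc.}, vol.~260, 1980.
\bibitem{MP} Z. Manna and A. Pnueli, ``A hierarchy of temporal properties,'' in \emph{PODC}, 1990.
\bibitem{McN} R. McNaughton, ``Testing and generating infinite sequences by a finite automaton,'' \emph{Inf. Control}, vol.~9, 1966.
\bibitem{SS} S. Schwarz and L. Staiger, ``Topologies refining the Cantor topology on $X^\omega$,'' in \emph{IFIP TCS}, 2010.
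\bibitem{Yan} Q. Yan, ``Lower bounds for complementation of $\omega$-automata via the full automata technique,'' \emph{Log. Methods Comput. Sci.}, vol.~4, no.~1, 2008.
\end{thebibliography}

\appendix

\subsection{Detailed Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
The case $k=0$ is clear. By duality and induction, it suffices to treat $\Sf{k+1}$, assuming the lemma for $\Pf{k}$. Unions are part of the definition. For a letter $a$, the residual $a^{-1}\langle U\rangle P$ is the union of $\langle a^{-1}U\rangle P$ and $\langle U\cap\{\varepsilon\}\rangle\,a^{-1}P$.

For intersections, consider $\langle U\rangle P\cap\langle U'\rangle P'$. By symmetry, it suffices to describe the words that have a witnessing prefix in $U$ that is no longer than a witnessing prefix in $U'$. These are the words $uwz$ with $u\in U$, $uw\in U'$, $wz\in P$, and $z\in P'$. They form the set
$$\bigcup_R\big\langle U'\cap U\cdot\{w\mid R\subseteq w^{-1}P\}\big\rangle\,(R\cap P')\enspace,$$
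where $R$ ranges over the finitely many residuals of $P$. The language $\{w\mid R\subseteq w^{-1}P\}$ is regular and monotone because $P$ is. Intersections and concatenations preserve both properties, and $R\cap P'\in\Pf{k}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $R^\sim=\Sigma^*\cdot\bigcup_ww^{-1}R$ be the set of words that have a suffix in common with a word of $R$. It is regular and prefix-independent. If $R$ meets $X$, then $R^\sim$ meets $X$ and hence contains $x$. As $X$ is prefix-independent, this proves~1). If $R$ is disjoint from $X$, then so is $R^\sim$, and its complement proves~2).

There are countably many regular languages. So for~3) it suffices to show that a descending chain $T_1\supseteq T_2\supseteq\cdots$ of nonempty prefix-independent regular languages has a nonempty intersection. Let $\mathcal A_j$ be an NBW for $T_j$. We construct words $w_0=\varepsilon,w_1,\dots$, each a proper prefix of the next, together with runs of $\mathcal A_1,\dots,\mathcal A_n$ on $w_n$. The invariant is that every $T_j$ contains a word that is accepted from all $n$ states in which these runs end. It holds for $n=0$.

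Given stage $n$, choose such a word $z_j\in T_j$ for each $j>n$. By prefix-independence, $w_nz_j\in T_{n+1}$. Hence $\mathcal A_1,\dots,\mathcal A_{n+1}$ all have accepting runs on $w_nz_j$, of which the first $n$ extend the given runs. Cut these runs at a common position by which each has visited an accepting state after reading $w_n$. The remaining suffix is in $T_j$ and is accepted from all $n+1$ states reached. Some tuple of states is reached for infinitely many $j$. We use one such $j$ to define stage $n+1$. The invariant is preserved because the chain descends.

The limit of the words $w_n$ is accepted by every $\mathcal A_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ltl}]
We use two results from~\cite{DG}. LTL and first-order logic define the same languages of infinite words. Moreover, the language of an NBW is first-order definable if the NBW is \emph{aperiodic}, that is, if there is an $n$ such that $w^n$ and $w^{n+1}$ connect the same pairs of states for every word $w$.

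The sets $M$ and $\Inf$ are first-order definable, and $K\subseteq\Inf$. So it suffices to find a sentence that agrees with $K$ on $M\cap\Inf$. Take a word $z$ in this set, and cut it into pieces after each letter that contains a link. All but finitely many pieces have only consistent letters. The \emph{summary} of such a piece is the set of links $(p,b,p')$ for which the piece dominates a block $\theta(p,c,b,p')$. By~(iii), a consistent letter has at most one cell on each lane. Being a strip is a first-order property. Hence the summary of a piece is first-order definable at its last position. By~(ii), the lanes of its links lie in one window.

Let $\mathcal A$ be the following NBW, whose letters are the sets of links with lanes in one window. Its states are the pairs $(p,b)$ of a lane and a bit. All are initial, and those with $b=1$ are accepting. It can move from $(p,b_0)$ to $(p',b)$ if the current letter contains $(p,b,p')$. Then $z\in K$ iff $\mathcal A$ accepts a suffix of the sequence of summaries. After relativizing quantifiers to the last positions of the pieces, it remains to show that $\mathcal A$ is aperiodic.

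For a nonempty word $w$, let $R_w$ relate $p$ to $p'$ if some sequence of links along $w$ leads from lane $p$ to lane $p'$. We claim that every cycle of $R_w$ contains a lane with a loop. All lanes of the cycle occur in the first letter of $w$, so they lie in one window. Let $p$ be the last of them in this window, and let $p^-$ and $p^+$ be its predecessor and successor on the cycle. Compare a sequence of links from $p$ to $p^+$ with one from $p^-$ to $p$. At all times their lanes lie in a common window. The signed distance from the second lane to the first starts nonnegative, ends nonpositive, and changes by at most one per step. So the two sequences meet. Following the first until they meet, and then the second, gives a loop at $p$.

A walk in $R_w$ of length at least $3m$ contains a cycle, and hence a lane with a loop. Its endpoints are therefore joined by walks of every length $n\geq6m$. Thus $R_w^n=R_w^{n+1}$ for all $n\geq6m$. The transitions of $\mathcal A$ do not depend on the bit of their source state, so $w^{6m+1}$ and $w^{6m+2}$ connect the same pairs of states.
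\end{proof}

\end{document}
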